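\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\size}{\mathrm{size}}
\newcommand{\sgn}{\mathrm{sgn}}
\newenvironment{pf}{\noindent{\bf Proof:}\\}{\hfill$\Box$\medskip}

\title{Dynamic programming is optimal for Kostka numbers and
Littlewood-Richardson coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kostka numbers $K_{\lambda\mu}$ and Littlewood-Richardson coefficients
$c^\nu_{\lambda\alpha}$ are \#P-complete, in binary and in unary. We determine
how the time needed to compute them depends on the shape $\lambda$. When
$\lambda$ has a bounded number of rows, we give algorithms with running times
$\max_i(\lambda_i+1)^{i-1}$ and $\prod_{i\geq2}(\lambda_i+1)$ respectively, up
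to polynomial factors. Under the Strong Exponential Time Hypothesis, neither
bound can be replaced by its $(1-\epsilon)$-th power, even on a prescribed
sequence of shapes. When the number of rows is unrestricted,
$c^\nu_{\lambda\alpha}$ can be computed in time polynomial in the input length
and in the number of partitions contained in $(\lambda_2,\lambda_3,\dots)$.
Under the Exponential Time Hypothesis this is optimal, up to the degree of the
polynomial, inside every prescribed sequence of bounding shapes. In particular
the optimal dependence on $|\lambda|$ is $2^{\Theta(\sqrt{|\lambda|})}$. The
main tool is a residue identity for powers of the Vandermonde determinant.
\end{abstract}

\section{Introduction}

Let $\lambda=(\lambda_1,\lambda_2,\dots)$ be a partition with $\ell(\lambda)$
rows and $|\lambda|$ boxes, and let $\bar\lambda=(\lambda_2,\lambda_3,\dots)$.
Define
$$M(\lambda)=\max_{i\geq 2}\,(\lambda_i+1)^{i-1},\qquad
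N(\lambda)=\#\{\text{partitions }\kappa:\ \kappa\subseteq\bar\lambda\}.$$
Sorting a nonnegative integer vector that is coordinatewise at most
$\bar\lambda$ gives a partition inside $\bar\lambda$. So if
$\ell(\lambda)\leq k$, then
\begin{equation}\label{eq:N}
\frac1{k!}\prod_{i\geq2}(\lambda_i+1)\leq N(\lambda)\leq\prod_{i\geq2}(\lambda_i+1).
\end{equation}
We show that $M(\lambda)$ and $N(\lambda)$ measure the cost of computing the
Kostka number $K_{\lambda\mu}$ and the Littlewood-Richardson coefficient
$c^\nu_{\lambda\alpha}$. The lengths of $\mu$, $\alpha$ and $\nu$ are
unrestricted throughout.

Narayanan \cite{nar}, using the hardness of counting contingency tables
\cite{dkm}, proved that both quantities are \#P-complete for binary input, even
when $\lambda$ has two rows. Pak and Panova \cite[Conjecture 8.1]{pp}
conjectured that $c^\nu_{\lambda\alpha}$ remains hard for unary input. This was
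recently proved, for both quantities, by Panova \cite{panova} and independently
by Liu and Meng \cite{lm}. The unary reductions replicate every margin of a
table a prime number of times. They enlarge the instance polynomially and use
an unbounded number of rows, so they do not determine a running time. For
related packing problems, tight bounds are known under the Exponential Time
Hypothesis (ETH) and its strong form (SETH). Abboud, Bringmann, Hermelin and
Shabtay \cite{abhs} treated Subset Sum. Bringmann, D\"urr and W\k{e}grzycki
\cite{bdw} excluded time $2^{o(m)}T^{o(k)}$ for packing $m$ items into $k$ bins
of capacity $T$ under ETH, and found the exact exponents of several scheduling
problems under SETH.

We prove the following, where running times are up to factors polynomial in
the input length.
\begin{enumerate}
\item For a bounded number of rows, $K_{\lambda\mu}$ can be computed in time
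$M(\lambda)$, and under SETH not in time $M(\lambda)^{1-\epsilon}$
(Theorem~\ref{th:k}).
\item For a bounded number of rows, $c^\nu_{\lambda\alpha}$ can be computed in
time $N(\lambda)$, and under SETH not in time $N(\lambda)^{1-\epsilon}$
(Theorem~\ref{th:c}).
\item For any number of rows, under ETH, the optimal time for computing
$c^\nu_{\lambda\alpha}$ on the shapes $\lambda\subseteq\Lambda$ is
$N(\Lambda)^{\Theta(1)}$, with constants independent of $\Lambda$
(Theorem~\ref{th:all}).
\end{enumerate}
The shapes $\lambda$ in the first two results and $\Lambda$ in the third are
not chosen by us. They may run through any sequence that is regular in the
sense of Section~\ref{sec:prelim}. The first two results separate the two
problems: for $\lambda=(w^2,w^2,w)$, Kostka numbers cost $w^{2\pm o(1)}$ and
Littlewood-Richardson coefficients cost $w^{3\pm o(1)}$. The third covers the
whole range from the two-row shapes of \cite{nar} to squares.

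A product of complete symmetric polynomials describes items that may be split
among bins. Lemma~\ref{lem:res} shows that a suitable product of factors
$x_i-x_l$ removes all splitting from one coefficient, at very little cost in the
length of the rows. Its proof uses iterated residues, a standard tool for vector
partition functions (see \cite{bv}). Encoding constraints in digits and
guessing carries are also standard; see \cite{abhs,bdw}.

\section{Preliminaries and Notation}\label{sec:prelim}

Partitions and contents are given as lists of parts in binary, and
$\size(\cdot)\geq2$ is the length of this description. Logarithms are to base
$2$, $\log^+=\max(\log,0)$ and $[m]=\{1,\dots,m\}$. For numbers $a_j$ we write
$a(J)=\sum_{j\in J}a_j$. The conjugate of $\lambda$ is $\lambda'$, and $[x^R]f$
is the coefficient of $x_1^{R_1}x_2^{R_2}\cdots$ in $f$. When $k$ is said to be
fixed, implied constants may depend on it.

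We use the following facts from \cite[Chapter I]{mac}. In $d\geq\ell(\lambda)$
variables, let $\delta=(d-1,\dots,0)$ and $\Delta_d=\prod_{i<l}(x_i-x_l)$. The
{\bf Schur polynomial} is
$s_\lambda=\det(x_i^{\lambda_j+\delta_j})/\Delta_d$, and its coefficient in a
symmetric polynomial $g$ is
$\langle s_\lambda,g\rangle=[x^{\lambda+\delta}]\Delta_dg$. Let $h_a$ be the
{\bf complete symmetric polynomial}, which is $0$ for $a<0$, and let
$h_\mu=\prod_jh_{\mu_j}$. Then
$$K_{\lambda\mu}=\langle s_\lambda,h_\mu\rangle,\qquad
c^\nu_{\lambda\alpha}=c^{\nu'}_{\lambda'\alpha'}=\langle s_\lambda,s_{\nu/\alpha}\rangle,
\qquad s_{\nu/\alpha}=\det(h_{\nu_i-\alpha_j-i+j}).$$
By the last formula (Jacobi-Trudi), every determinant
$\det(h_{\rho_i+\gamma_j})$ is $0$ or a skew Schur polynomial up to sign. A
product of skew Schur polynomials is again one, as is seen by placing the
diagrams corner to corner. We also use Berkowitz's algorithm \cite{berk}, which
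computes a determinant over a commutative ring with polynomially many ring
operations, all intermediate results being polynomials in the entries of
polynomially bounded degree and coefficient length.

By the sparsification lemma \cite{ipz}, the hypotheses of \cite{ip} can be
stated as follows.
\begin{description}
\item[ETH.] There is $\gamma_0>0$ such that satisfiability of $3$-CNF formulas
with $n$ clauses cannot be decided in time $O(2^{\gamma_0n})$.
\item[SETH.] For every $\epsilon>0$ there are $q$ and $c$ such that
satisfiability of $q$-CNF formulas with $n$ variables, each in at most $c$
clauses, cannot be decided in time $O(2^{(1-\epsilon)n})$.
\end{description}
The main theorem of \cite{abhs} says that, under SETH, for every $\epsilon>0$
there is $\eta>0$ such that Subset Sum with $m$ items and target $T$ cannot be
solved in time $O(T^{1-\epsilon}2^{\eta m})$.

A sequence of shapes $\lambda(1),\lambda(2),\dots$ is {\bf $M$-regular} if
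$\lambda(n)$ can be computed in time $2^{o(n)}$ and
$\log M(\lambda(n))=(1+o(1))n$. We define {\bf $N$-regular} in the same way. The
second condition says that the sequence has no large gaps and fixes its
indexing. It does not restrict the proportions of the rows. A {\bf query} in a
reduction is a request for one Kostka number or Littlewood-Richardson
coefficient.

\section{The problems can be solved in these times}

\begin{proposition}\label{prop:k}
For fixed $k$ and $\ell(\lambda)\leq k$, the number $K_{\lambda\mu}$ can be
computed in time $M(\lambda)\,\size(\lambda,\mu)^{O(1)}$.
\end{proposition}
\begin{pf}
Let $\mu$ have $m$ parts and assume $|\mu|=|\lambda|$. After expanding
$\Delta_k$, it suffices to compute $[x^R]h_\mu$ for vectors with
$0\leq R_i\leq\lambda_i+k$ and sum $|\mu|$. Let $S_i=R_i+\dots+R_k$, so that
$S_i=O(\lambda_i+1)$. Substitute $x_1=1$ and $x_i=y_2\cdots y_i$. Then $x^R$
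becomes $y^S=y_2^{S_2}\cdots y_k^{S_k}$. By partial fractions,
$$h_a=\sum_ix_i^a\prod_{l\neq i}\frac{x_i}{x_i-x_l}.$$
Multiply these expressions, and let $n_i$ be the number of factors in which the
$i$-th summand is chosen. With new variables $z_1,\dots,z_k$ we get
$$[x^R]h_\mu=\sum_{n_1+\dots+n_k=m}[z^ny^S]\ \prod_{i=2}^kE_{n,i}\
\prod_{j=1}^m\Big(\sum_lz_lx_l^{\mu_j}\Big),$$
where
$$E_{n,i}=\prod_{l<i}(-x_i/x_l)^{n_i}(1-x_i/x_l)^{-n_i-n_l}\in\Z[[y_2,\dots,y_i]].$$

Call the largest $i$ with $\mu_j\leq S_i$ the level of $j$. In the $j$-th factor,
a summand whose index $l$ exceeds the level has degree more than $S_l$ in $y_l$,
and we delete it. Let $F_i$ be the product of the shortened factors of level
$i$. It involves only $z$ and $y_2,\dots,y_i$. For each $n$ we may therefore
eliminate the variables in turn:
$$G_k=1,\qquad G_{i-1}=[y_i^{S_i}]\,G_iF_iE_{n,i}\quad(i=k,\dots,2).$$
The required summand is $[z^n]G_1F_1$.

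For $l<i$, the monomial $x_i/x_l$ has degree $1$ in $y_i$ and at most $1$ in the
other variables. So $E_{n,i}$ modulo $y_i^{S_i+1}$ has degree at most $S_i$ in
each variable. As the $S_i$ weakly decrease, all polynomials in step $i$ have
degree at most $k(m+1)S_i$ in each of $y_2,\dots,y_i$, and at most $m$ in $z$.
They fit in arrays of $(\lambda_i+1)^{i-1}(m+1)^{O(1)}$ integers of polynomial
length. Multiplication by a factor of $F_i$, by a monomial or by
$(1-x_i/x_l)^{-1}$ takes one pass through the array, and there are $O(m)$ such
multiplications.
\end{pf}

\begin{proposition}\label{prop:c}
For fixed $k$ and $\ell(\lambda)\leq k$, the number $c^\nu_{\lambda\alpha}$ can
be computed in time $N(\lambda)\,\size(\lambda,\alpha,\nu)^{O(1)}$. For
arbitrary $\lambda$ it can be computed in time
$(N(\lambda)\,\size(\lambda,\alpha,\nu))^{O(1)}$.
\end{proposition}
\begin{pf}
Assume $|\nu|=|\lambda|+|\alpha|$. Let $d=\ell(\lambda)$ and
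$X=(x_2,\dots,x_d)$. By homogeneity we may put $x_1=1$, which gives
\begin{equation}\label{eq:dehom}
c^\nu_{\lambda\alpha}=\Big\langle s_{\bar\lambda}(X),\
s_{\nu/\alpha}(1,X)\prod_{i\geq2}(1-x_i)\Big\rangle.
\end{equation}
Here $s_{\nu/\alpha}(1,X)$ is a determinant of order $\ell(\nu)$ in the
polynomials $h_a(1,X)=\sum_{b\leq a}h_b(X)$.

For fixed $k$, evaluate it by Berkowitz's algorithm in
$\Z[X]/(x_i^{\lambda_i+k}:i\geq2)$. This ring has rank $O(N(\lambda))$ by
(\ref{eq:N}). Kronecker substitution and fast integer multiplication perform a
ring operation in nearly linear time. We then multiply by $\Delta_d(1,X)$ and
read off one coefficient.

In general, the $s_\kappa(X)$ with $\kappa\not\subseteq\bar\lambda$ span an ideal
of the ring of symmetric polynomials, and the quotient has rank $N(\lambda)$.
The Pieri rules give explicit commuting matrices, with entries $0,\pm1$, for
multiplication by $h_a(1,X)$ and by $\prod_{i\geq2}(1-x_i)$ in this quotient.
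Berkowitz's algorithm applied to these matrices evaluates (\ref{eq:dehom}). In
both cases the integers that occur have polynomial length.
\end{pf}

\section{Hardness Results}

\begin{lemma}\label{lem:res}
Let $d\geq2$, let $r_1,\dots,r_d$ be positive integers with sum $m$, and put
$$D=\prod_{i=1}^d\prod_{l\neq i}(x_i-x_l)^{r_i}.$$
Let $a_1,\dots,a_m\in\Z_{\geq0}$ and $R\in\Z^d$. Suppose that
\begin{equation}\label{eq:gap}
R_i-a(J)\notin[\,0,\ (r_i-|J|)(d-2)\,]
\quad\text{for all $i$ and all $J\subseteq[m]$ with $|J|<r_i$.}
\end{equation}
Then $[x^R]\,D\prod_jh_{a_j-d+1}(x_1,\dots,x_d)$ is the number of ordered
partitions $(J_1,\dots,J_d)$ of $[m]$ with $|J_i|=r_i$ and $a(J_i)=R_i$ for all
$i$.
\end{lemma}
\begin{pf}
Integrals are over circles centered at $0$ and normalized by $\oint dz/z=1$. On
a circle enclosing all the $x_i$ we have
$h_{a-d+1}=\oint t^a\,dt/\prod_i(t-x_i)$. For disjoint sets $J_i\subseteq[m]$
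with $f_i=r_i-|J_i|\geq0$, call $j$ free if it lies in none of them, and
consider the function
\begin{equation}\label{eq:state}
\prod_iy_i^{a(J_i)-R_i-1}\ \prod_i\prod_{l\neq i}(y_i-y_l)^{f_i}\
\prod_{j\text{ free}}\frac{t_j^{a_j}}{\prod_i(t_j-y_i)}.
\end{equation}
The required coefficient is the integral of (\ref{eq:state}) with all $J_i$
empty, over circles with $|y_1|<\dots<|y_d|<|t_1|<\dots<|t_m|$.

Given an integral of this form, take the least $i$ with $f_i>0$. As a function
of $y_i$, the integrand has simple poles at the free $t_j$ and no other poles
outside $\{0,\infty\}$. Its residue at $t_j$, after renaming $t_j$ as $y_i$, is
minus the function (\ref{eq:state}) with $j$ added to $J_i$. There are
$\sum_lf_l$ free indices, so its degree in $y_i$ is
$$a(J_i)-R_i-1+f_i(d-2).$$
By (\ref{eq:gap}) there are two cases.
\begin{enumerate}
\item $R_i-a(J_i)>f_i(d-2)$. The degree is at most $-2$, and we expand the circle
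of $y_i$ to infinity. This gives one new integral, with sign $+$, for each free
$t_j$ on a larger circle.
\item $R_i-a(J_i)<0$. There is no pole at $0$, and we shrink the circle of
$y_i$ to $0$. This gives one new integral, with sign $-$, for each free $t_j$ on
a smaller circle.
\end{enumerate}
In each new integral, $y_i$ runs over the circle of $t_j$. Repeat until all
$f_i$ vanish. The integrand is then $\prod_iy_i^{a(J_i)-R_i-1}$, whose integral
is $1$ if $a(J_i)=R_i$ for all $i$ and $0$ otherwise. A branch that used the
second case has $a(J_i)>R_i$ for some $i$ and contributes $0$. A partition with
$a(J_i)=R_i$ for all $i$ meets only the first case. It is reached exactly once,
by inserting the elements of each $J_i$ in increasing order.
\end{pf}

The next lemma fits a coefficient into a prescribed shape. Until the end of the
proof of Theorem~\ref{th:c}, the integer $k\geq2$ is fixed,
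$\ell(\lambda)\leq k$ and $\beta_i=\lambda_i+k-i$. Call $p\in\{2,\dots,k\}$ a
{\bf drop} if $\lambda_{p+1}\leq\lambda_p/2$. Thus $k$ is a drop, and for
$2\leq i\leq k$ the first drop $p\geq i$ has $\lambda_p\geq2^{-k}\lambda_i$. The
differences $\beta_i-\beta_l$, $i\neq l$, have $O(\size(\lambda))$ prime factors.
So, given $m$, we can find in polynomial time a prime $B$ that divides none of
them, with
\begin{equation}\label{eq:B}
m^2k^3<B\leq(m+\size(\lambda))^{O(1)}.
\end{equation}

\begin{lemma}\label{lem:fit}
Let $p$ be a drop, and let $R\in\Z^p$ satisfy $0\leq R_i\leq\lambda_i/2$. For
$w\in S_p$ put $R^w_i=R_{w(i)}+\beta_i-\beta_{w(i)}$. Let
$g=\Delta_p^{2r}f(x_1,\dots,x_p)$, where $f$ is a given skew Schur polynomial.
Then
$$\sum_{w\in S_p}\sgn(w)\,[x^{R^w}]g$$
can be computed with queries $c^\nu_{\lambda\alpha}$, in time polynomial in $r$
and the input length. If $f$ is a product of complete symmetric polynomials,
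queries $K_{\lambda\mu}$ suffice.
\end{lemma}
\begin{pf}
Write $\Delta_p^{2r}$ as an integer polynomial in $h_1,\dots,h_p$. It has
polynomially many terms, and this expression extends $g$ to a symmetric
polynomial $\tilde g$ in $k$ variables. Put $R_j=0$ for $j>p$ and
$\sigma=\det(x_i^{\beta_j-R_j})/\Delta_k$. Then $\sigma$ is $0$ or a Schur
polynomial up to sign, and so is a signed sum of at most $k!$ products of $h$'s.
Hence the permitted queries compute
$$\langle s_\lambda,\sigma\tilde g\rangle=\sum_{w\in S_k}\sgn(w)\,[x^{R^w}]\tilde g.$$
Only terms with $R^w\geq0$ contribute. For $j\leq p<i$ we have
$\beta_j-R_j\geq\lambda_p/2+k-p>\beta_i$, so such a $w$ preserves
$\{p+1,\dots,k\}$. On this set $R^w_i=\beta_i-\beta_{w(i)}$, and nonnegativity
forces $w(i)=i$ and $R^w_i=0$. What remains is the stated sum.
\end{pf}

\begin{lemma}\label{lem:part}
There is a constant $C$ with the following property. Let $2\leq i_0\leq k$, let
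$b_1,\dots,b_m$ be positive integers with sum $b$, and let $T_1,\dots,T_{i_0}$ be
nonnegative integers with sum $b$. If
$\lambda_{i_0}\geq b\,(m+\size(\lambda))^C$, then the number of ordered
partitions of $[m]$ into possibly empty sets $J_1,\dots,J_{i_0}$ with
$b(J_i)=T_i$ can be computed in time $(m+\size(\lambda))^{O(1)}$ with queries
$K_{\lambda\mu}$.
\end{lemma}
\begin{pf}
Let $p\geq i_0$ be the first drop, and put $T_i=0$ for $i_0<i\leq p$. We treat
each vector $(n_1,\dots,n_p)$ of cardinalities separately. Let
$b'_j=(m+1)b_j+1$ and $T'_i=(m+1)T_i+n_i$. Add $(p-1)m$ items with $b'_j=0$, and
ask for $p$ sets of exactly $m$ items with sums $T'_i$. This multiplies the count
by the nonzero number $((p-1)m)!/\prod_i(m-n_i)!$.

Take $B$ as in (\ref{eq:B}). Choose $0\leq W<B$ such that
$$fW+\beta_i-\beta_l\not\equiv v\pmod B\qquad
(1\leq f\leq m,\quad i,l\leq p,\quad 0\leq v\leq m(p-2)).$$
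This is possible because at most $m^2k^3$ residues are excluded. Put
$a_j=W+Bb'_j$ and $R_i=mW+BT'_i$. For large $C$ we have $R_i\leq\lambda_p/2$. Now
$$R^w_i-a(J)\equiv(m-|J|)W+\beta_i-\beta_{w(i)}\pmod B.$$
So Lemma~\ref{lem:res}, with $d=p$ and all $r_i=m$, applies to every target
$R^w$. If $w(i)\neq i$, the congruence shows that no set of $m$ items has sum
$R^w_i$. Hence for $g=D\prod_jh_{a_j-p+1}$, where $D=\pm\Delta_p^{2m}$, the sum
in Lemma~\ref{lem:fit} reduces to its term $w=\mathrm{id}$. That term is the
required count.
\end{pf}

\begin{lemma}\label{lem:sat}
Fix $q$, $c$ and $\epsilon>0$. There is a constant $C$ such that, given a $q$-CNF
formula with $n$ variables, each in at most $c$ clauses, and a shape with
$M(\lambda)\geq2^{(1+\epsilon)n}\size(\lambda)^C$, satisfiability can be decided
in time $2^{o(n)}\size(\lambda)^{O(1)}$ with queries $K_{\lambda\mu}$ of size
$(n+\size(\lambda))^{O(1)}$.
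\end{lemma}
\begin{pf}
We may assume that $n$ is large. Let $i_0$ attain the maximum in $M(\lambda)$,
and put $u=i_0-1$ and $L=\lceil\log\log n\rceil$. We shall store a truth
assignment in $u$ characters of a group of order about $2^{n/u}$.

Choose $L^2$ primes between $2^L$ and $2^{L+1}$, and let $t$ be their product.
Divide the variables into $\lceil n/(uL)\rceil$ cells of at most $uL$ variables.
A cell shares clauses with $O(L)$ other cells, its neighbors. Give each cell in
turn a least used prime among those not yet given to its neighbors. Then each
prime is used at most $s$ times, for an integer $s=(1+o(1))n/(uL^3)$. So the
cells have distinct names $(\sigma,p)$, with $\sigma\in[s]$ and $p$ the prime of
the cell.

Let $\Gamma=(\Z/t\Z)^s$, with unit vectors $e_\sigma$, and let $\zeta$ be a
primitive $t$-th root of unity. A tuple
$\theta=(\theta_1,\dots,\theta_u)\in\Gamma^u$ defines a truth assignment: the
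cell $(\sigma,p)$ reads the last $L$ binary digits of each of the $u$ residues
$\theta_{i,\sigma}\bmod p$. By the Chinese remainder theorem, every assignment
arises.

For a clause $Q$ let $a_Q=\sum(t/p)e_\sigma\in\Gamma$, summed over the cells
$(\sigma,p)$ that meet $Q$. These cells have distinct primes. Hence
$\zeta^{\theta_i\cdot a_Q}$ determines $\theta_{i,\sigma}\bmod p$ for each of
them, and it is a root of unity of order at most $2^{(L+1)q}$. Thus the tuple
$(\zeta^{\theta_i\cdot a_Q})_{i\leq u}$ determines whether $Q$ is satisfied. Let
$Y_Q$ be the set of its $2^{O(L)}$ values for which $Q$ is false, and define
$$Z=\sum_{\theta\in\Gamma^u}\ \prod_Q\ \prod_{\omega\in Y_Q}
\Big|-u+\sum_{i=1}^u\bar\omega_i\,\zeta^{\theta_i\cdot a_Q}\Big|^2.$$
A sum of $u$ numbers of modulus $1$ equals $u$ only if all of them are $1$. So
$Z\neq0$ exactly when the formula is satisfiable.

Write each squared modulus as a product of two conjugate factors. We get
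$m\leq n2^{O(L)}$ factors $-u+\sum_iw_{ji}\zeta^{\theta_i\cdot a_j}$, with
$a_j\in\Gamma$. Call $(w_{j1},\dots,w_{ju})$ the type of $j$. There are
$\tau=2^{O(L)}$ types. For each $\sigma$, at most $H=2^{O(L)}$ of the $a_j$ have
a nonzero $\sigma$-th coordinate. By orthogonality of characters,
$$Z=t^{su}\sum(-u)^{|J_{u+1}|}\prod_{i\leq u}\prod_{j\in J_i}w_{ji},$$
where the sum is over ordered partitions $(J_1,\dots,J_{u+1})$ of $[m]$ with
$a(J_i)=0$ in $\Gamma$ for all $i\leq u$.

Encode $j$ as a positive integer $b_j$ in a mixed radix. It has $s$ digits in
base $Ht$, holding the coordinates of $a_j$ as elements of $\{0,\dots,t-1\}$,
and $\tau$ digits in base $m+1$, holding the indicator vector of its type. No
carry occurs when distinct $b_j$ are added. Consequently
$$b([m])<(Ht)^s(m+1)^\tau\leq2^{(1+o(1))n/u}.$$
The condition $a(J_i)=0$ says that the first $s$ digits of $b(J_i)$ are multiples
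of $t$. This leaves at most $(H^s(m+1)^\tau)^u=2^{o(n)}$ possibilities for the
totals $T_i=b(J_i)$. The totals determine the summand in $Z$, and
Lemma~\ref{lem:part} counts the partitions with given totals. Since
$t=n^{o(1)}$, we can compute $Z$ exactly in $\Z[\zeta]$ within the stated time.
\end{pf}

\begin{theorem}\label{th:k}
Fix $k\geq2$. For shapes with at most $k$ rows, $K_{\lambda\mu}$ can be computed
in time $M(\lambda)\,\size(\lambda,\mu)^{O(1)}$. Under SETH, for every
$M$-regular sequence of such shapes and every $\epsilon>0$, it cannot be computed
in time $M(\lambda)^{1-\epsilon}\size(\lambda,\mu)^{O(1)}$, even when $\lambda$
is restricted to that sequence.
\end{theorem}
\begin{pf}
The upper bound is Proposition~\ref{prop:k}. Suppose a faster algorithm exists,
with $\epsilon<1$. Given a formula with $n$ variables, apply
Lemma~\ref{lem:sat}, with $\epsilon/4$ in place of $\epsilon$, to the shape
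$\lambda(\lceil(1+\epsilon/2)n\rceil)$, whose size is $2^{o(n)}$. For all $q$ and
$c$ the total time is
$2^{(1-\epsilon)(1+\epsilon/2)n+o(n)}=O(2^{(1-\epsilon/2)n})$, contrary to SETH.
\end{pf}

For a rectangle with $k$ rows, $M(\lambda)=\Theta(|\lambda|^{k-1})$. So SETH
excludes time $O(|\lambda|^{k-1-\epsilon})$ also for unary input, for each
$k\geq3$. We next show that skew shapes can exploit the full length of every row
after the first.

\begin{lemma}\label{lem:ss}
There is a constant $C$ such that, given a Subset Sum instance with $m$ items and
target $T\geq1$, and a shape with $N(\lambda)\geq T(m+\size(\lambda))^C$, the
instance can be solved in polynomial time with queries $c^\nu_{\lambda\alpha}$.
\end{lemma}
\begin{pf}
Discard items larger than $T$, and add zeros so that $m$ is even and positive.
Take $B$ as in (\ref{eq:B}) and put $L=2Bk(m+1)^{k+1}$. Let $i_0$ be the last
index with $\lambda_{i_0}\geq2^kL$. For large $C$ it exists and is at least $2$.
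Let $p\geq i_0$ be the first drop, and put $Q_i=\lfloor\lambda_i/L\rfloor\geq1$
for $2\leq i\leq p$. By (\ref{eq:N}),
$Q_2\cdots Q_p\geq N(\lambda)/(2^kL)^k>T$.

Write the $j$-th item as $\sum_{i=2}^pv_{ji}Q_2\cdots Q_{i-1}$, with
$0\leq v_{ji}<Q_i$. There are at most $m^p$ vectors $S$ with $0\leq S_i<mQ_i$ and
$\sum_iS_iQ_2\cdots Q_{i-1}=T$, because each $S_i$ is determined modulo $Q_i$ by
the earlier ones. It suffices to count, for each such $S$ and each
$0\leq u\leq m$, the $u$-element sets $J$ with $\sum_{j\in J}v_{ji}=S_i$ for all
$i$. Put
$$A_{jc}=(m+1)^{c-1}+(m+1)^p\sum_{l>c}v_{jl},\qquad
g_0=\prod_{j=1}^m\det\big(x_i^{A_{jc}}\big)_{i,c\leq p}.$$
For $2\leq i\leq p$ put
$$\rho_i=(m-u)(m+1)^{i-1}+u(m+1)^{i-2}+(m+1)^p\Big(S_i+\sum_j\sum_{l>i}v_{jl}\Big),$$
and choose $\rho_1$ so that $x^\rho$ has the degree of $g_0$.

A term of $g_0$ chooses a permutation $\pi_j$ in each determinant. Suppose the
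term is $\pm x^\rho$. The last $p$ digits of $\rho_i$ in base $m+1$ show that,
for each $i\geq2$, we have $\pi_j(i)=i-1$ for exactly $u$ indices $j$, and
$\pi_j(i)=i$ for the others. Since $\pi_j$ is injective, $\pi_j(i)=i-1$ implies
$\pi_j(i-1)=i-2$ when $i\geq3$. So the set $J$ of these $u$ indices is the same
for all $i$. Thus $\pi_j$ is a $p$-cycle for $j\in J$ and the identity otherwise.
The higher digits now say exactly that $\sum_{j\in J}v_{ji}=S_i$. Hence
$[x^\rho]g_0$ is $(-1)^{(p-1)u}$ times the required count.

Let $g=g_0(x_1^B,\dots,x_p^B)$ and $R=B\rho$. Then $g$ is $\pm\Delta_p^m$ times a
product of Schur polynomials. For $i\geq2$ we have $\rho_i\leq k(m+1)^{p+1}Q_i$.
The coefficient is zero unless also $0\leq\rho_1\leq k(m+1)^{p+1}Q_2$. So we may
assume $0\leq R_i\leq\lambda_i/2$ for all $i$. For $w\neq\mathrm{id}$, some
coordinate of $R^w$ is not divisible by $B$. Therefore Lemma~\ref{lem:fit}
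computes $[x^R]g=[x^\rho]g_0$.
\end{pf}

\begin{theorem}\label{th:c}
Fix $k\geq2$. For shapes $\lambda$ with at most $k$ rows,
$c^\nu_{\lambda\alpha}$ can be computed in time
$N(\lambda)\,\size(\lambda,\alpha,\nu)^{O(1)}$. Under SETH, for every
$N$-regular sequence of such shapes and every $\epsilon>0$, it cannot be computed
in time $N(\lambda)^{1-\epsilon}\size(\lambda,\alpha,\nu)^{O(1)}$, even when
$\lambda$ is restricted to that sequence.
\end{theorem}
\begin{pf}
The upper bound is Proposition~\ref{prop:c}. Suppose a faster algorithm exists,
with $\epsilon<1$. Given a Subset Sum instance, let
$n=\lceil(1+\epsilon/2)(\log T+C\log m)\rceil+n_1$, where $C$ comes from
Lemma~\ref{lem:ss} and $n_1$ is a large constant. That lemma applies to
$\lambda(n)$, and solves the instance in time
$2^{(1-\epsilon+o(1))n}m^{O(1)}=O(T^{1-\epsilon/2}m^{O(1)})$. By \cite{abhs} this
contradicts SETH.
\end{pf}

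We now drop the bound on the number of rows. A polynomial loss in the length of
each row is no longer affordable, since in a square each row can carry only a
bounded number of bits. We first prepare a source problem and an estimate for
$N$.

\begin{lemma}\label{lem:orient}
A $3$-CNF formula with $n$ clauses can be converted in polynomial time into
each of the following.
\begin{enumerate}
\item An equivalent Subset Sum instance with $O(n)$ items and target $2^{O(n)}$.
\item A bipartite graph with $O(n)$ vertices, edge weights $\omega_e\in\{1,3\}$
and integer targets $\tau_v$, such that the formula is satisfiable if and only if
the graph has a {\bf valid} orientation, one in which the edges entering each $v$
have total weight $\tau_v$. Each $v$ has at most $5$ edges, their total weight
$\omega(v)$ satisfies $0\leq\tau_v\leq\omega(v)\leq6$, and
$\sum_v\tau_v=\sum_e\omega_e$.
\end{enumerate}
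\end{lemma}
\begin{pf}
Repeat literals so that each clause has three. For a variable with $a$
occurrences, take $0/1$ unknowns $y_1,\dots,y_{2a}$ and the cyclic equations
$y_i+y_{i+1}=1$. The odd unknowns represent the variable and the even ones its
negation. Give each occurrence its own unknown. For each clause, require that its
three unknowns and two new ones sum to $3$. For each $y_i$ not used by a clause,
add an equation $y_i+y=1$ with $y$ new. The system is solvable exactly when the
formula is satisfiable. Each equation $Q$ has $|Q|\leq5$ unknowns and a right
side $b_Q$, and each unknown $y$ lies in $c_y\in\{1,3\}$ equations. Using one
digit in base $8$ for each equation gives the Subset Sum instance.

The graph has vertices $y,\bar y,Q,\bar Q$. It has an edge $y\bar y$ of weight
$c_y$, and edges $yQ$ and $\bar y\bar Q$ of weight $1$ whenever $y$ occurs in $Q$.
One side consists of the vertices $y$ and $\bar Q$. The targets are $c_y$ at $y$
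and $\bar y$, $b_Q$ at $Q$, and $|Q|-b_Q$ at $\bar Q$. Targets and weights both
sum to $3\sum_yc_y$. In a valid orientation, each of $y$ and $\bar y$ receives
either the edge $y\bar y$ alone or all its other edges. Put $y=1$ if $y$ receives
$y\bar y$. The conditions at $Q$ and at $\bar Q$ then both say that equation $Q$
holds.
\end{pf}

\begin{lemma}\label{lem:shape}
For $T\geq1$ let $\Sigma_T(\Lambda)=\sum_{i\geq4}\log^+(\Lambda_i/T)$. Then
$$\log N(\Lambda)\leq4\Sigma_T(\Lambda)+4\Sigma_T(\Lambda')
+2\log(\Lambda_2+1)+3\log(\ell(\Lambda)+1)+O(T).$$
\end{lemma}
\begin{pf}
$N(\Lambda)$ counts the $\kappa\subseteq\Lambda$ with $\kappa_1=\Lambda_1$. If
$d_0$ is the side of the largest square in $\Lambda$, such a $\kappa$ is
determined by its rows $2,\dots,d_0$ and its columns $1,\dots,d_0$. Rows $2,3$ and
columns $1,2,3$ account for the third and fourth terms. Divide the other rows
into blocks $[z,2z)$, where $z$ is a power of $2$ with $4\leq z\leq d_0$. As
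$\Lambda_z\geq z$, a block can be filled in at most
$\binom{\Lambda_z+z}{z}\leq(6\Lambda_z/z)^z$ ways. The logarithm of this is at
most
$$z\log^+(\Lambda_z/T)+z\log^+(6T/z).$$
Summed over $z$, the first terms give at most $4\Sigma_T(\Lambda)$ by
monotonicity, and the second give $O(T)$. The columns are treated in the same
way.
\end{pf}

\begin{lemma}\label{lem:all}
For every $\epsilon>0$ there is an integer $C$ such that, given a $3$-CNF formula
with $n$ clauses and a shape with $N(\Lambda)\geq2^{Cn}(\ell(\Lambda)+1)^3$,
satisfiability can be decided in time $O(2^{\epsilon n}\size(\Lambda)^{O(1)})$
with queries $c^\nu_{\lambda\alpha}$ of size $(n+\size(\Lambda))^{O(1)}$ in which
$\lambda\subseteq\Lambda$.
\end{lemma}
\begin{pf}
Let the graph of Lemma~\ref{lem:orient} have $n_0=O(n)$ vertices. Let $s_*$ be a
large power of $2$, to be chosen in terms of $\epsilon$. We may assume
$n_0\geq s_*$. Let $V_0$ be the least power of $2$ above $300n_0$, and put
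$T=2^{60s_*}V_0$.

If $\Lambda_2\geq w=2^{C_1n}$ for a suitable absolute constant $C_1$, we solve the
Subset Sum instance by Lemma~\ref{lem:ss} with $\lambda=(w,w)$. Otherwise, for
large $C$, Lemma~\ref{lem:shape} shows that $\Sigma_T(\Lambda)$ or
$\Sigma_T(\Lambda')$ is at least $480n_0$. We treat the first case. The queries
constructed below have $O(n)$ rows, of length at most $n^{O(1)}\Lambda_1$. So in
the second case we can run the construction on $\Lambda'$ and conjugate each
query, which then has size polynomial in $n$ and $\ell(\Lambda)$.

\medskip\noindent{\it Bins.} For each $p$ with $\Lambda_{4p}\geq T$, let $s(p)$ be
the largest power of $2$ not exceeding
$\min(2n_0,\ s_*+\frac1{60}\log(\Lambda_{4p}/T))$. Then
\begin{equation}\label{eq:room}
s(p)\geq s_*,\qquad \Lambda_{4p}\geq2^{60s(p)}V_0,
\end{equation}
and $s(p)\geq\min(n_0,\frac1{120}\log(\Lambda_{4p}/T))$. Since
$\sum_p\log^+(\Lambda_{4p}/T)\geq\Sigma_T(\Lambda)/4$, we get
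$\sum_ps(p)\geq n_0$. Keep the shortest initial run of indices $p$ for which this
holds. Its sum is less than $3n_0$.

For each $p$ kept, rows $4p-3,4p-2$ form a pair of {\bf bins} for one side of the
graph, and rows $4p-1,4p$ form a pair for the other side. A pair consists of a
{\bf main} bin and a {\bf mirror} bin, and has slots $0,\dots,s(p)-1$. Give each
vertex its own slot in a pair for its side. Let $d$ be the number of bins.

Bins with the same side and the same value of $s(p)$ form a {\bf class}. Number
the classes so that their values satisfy $s_1\leq s_2\leq\cdots$. Each value
occurs at most twice, and the two ends of an edge lie in different classes. Define
$$W_j=128s_jV_{j-1},\qquad U_j=16s_jW_j,\qquad V_j=8^{s_j}U_j.$$
These are powers of $2$. We have $V_j\leq2^{14s_j}V_{j-1}$ and
$s_1+\dots+s_j\leq4s_j$, so $V_j\leq2^{56s_j}V_0$.

For a bin $i$ of class $j$, let its {\bf address} $\iota_i$ be the number of later
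bins in its class, and put
$$r_i=11s_j,\qquad o_i=W_j+\iota_i,\qquad R_i=r_io_i+V_j.$$
Let $m=\sum_ir_i<132n_0$. Then $V_0>2m$, $d\leq m$ and $r_i\iota_i<m$. Moreover
$R_i\leq2V_j\leq\Lambda_i$ by (\ref{eq:room}).

For a vertex $v$ in slot $\sigma$ of a pair of class $j$, put $t_v=8^\sigma U_j$.
The {\bf demand} $\Theta_i$ is $\sum_v\tau_vt_v$ for a main bin and
$\sum_v(\omega(v)-\tau_v)t_v$ for a mirror bin, where $v$ runs over the vertices
of the pair. It is a multiple of $U_j$ and is less than $V_j$.

\medskip\noindent{\it Gates.} The {\bf gate} with rows $\rho_1,\rho_2,\dots$ and
columns $\gamma_1,\gamma_2,\dots$ is $\det(h_{\rho_a+\gamma_b-d+1})$, in $d$
variables. Let $e=vv'$ be an edge, with $v$ in the lower class. Let $i,\bar\imath$
be the main and mirror bins of $v$, and $i',\bar\imath'$ those of $v'$. Put
$t=\omega_et_v$ and $t'=\omega_et_{v'}$. The edge has two gates:
$$\begin{array}{lll}
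\text{first gate:}&\text{rows }o_i,\ o_{i'},\ o_{\bar\imath'},&\text{columns }0,\ t,\ t';\\
\text{second gate:}&\text{rows }o_{\bar\imath},\ o_{\bar\imath'}-t,&\text{columns }0,\ t.
\end{array}$$
Each row is owned by the bin in its subscript. So far a bin $i$ of class $j$ owns
at most $10s_j$ rows. Give it one gate with the single row $o_i+V_j-\Theta_i$ and
column $0$. Then give it gates with the single row $o_i$ and column $0$ until it
owns $r_i$ rows.

Let $g$ be the product of all gates, so that $g$ is zero or $\pm s_{\nu/\alpha}$
for a skew shape that we can write down. With $D$ as in Lemma~\ref{lem:res},
define
$$Z=[x^{R+\delta}]\,\Delta_d\,D\,g.$$
Expand $\Delta_d$ and all the gates. Then $Z$ is a signed sum of coefficients
$[x^{R'}]D\prod_lh_{a_l-d+1}$, where $R'_i=R_i+\delta_i-\delta_{w(i)}$ for some
$w\in S_d$. There is one {\bf item} $a_l$ for each of the $m$ rows, equal to that
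row plus the column chosen for it. Items are positive, and they inherit the class
and address of their owner.

\begin{claim}\label{cl:own}
Such a coefficient is $1$ if $w=\mathrm{id}$ and the items owned by each bin $i$
sum to $R_i$. Otherwise it is $0$.
\end{claim}
Let $i$ be a bin of class $j$. Modulo $U_j$, an item of class $j$ is congruent to
$W_j$ and any other item to $0$, up to an error of absolute value at most
$3V_{j-1}$. Also $R'_i$ is congruent to $r_iW_j$ up to an error less than $V_0$.
Let $J$ be a set of at most $r_i$ items, of which $r_i-f$ have class $j$. Then
$$R'_i-a(J)\equiv fW_j+\eta\pmod{U_j},\qquad|\eta|\leq34s_jV_{j-1}<W_j/2.$$
If $f\geq1$, then $fd<fW_j+\eta<U_j$. As $f\geq r_i-|J|$, this proves
(\ref{eq:gap}). It also shows that, in any partition counted by
Lemma~\ref{lem:res}, the set $J_i$ contains only items of class $j$.

Now reduce $a(J_i)=R'_i$ modulo $V_0$. We obtain
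$$(\text{sum of the addresses in }J_i)+\delta_{w(i)}=r_i\iota_i+\delta_i,$$
with equality because both sides lie in $[0,2m)$. Suppose all earlier bins are
fixed by $w$ and receive their own items. Then every address in $J_i$ is at most
$\iota_i$, and $\delta_{w(i)}\leq\delta_i$. So $w(i)=i$ and $J_i$ consists of the
items of $i$. The claim follows by induction on $i$.

\begin{claim}\label{cl:sign}
$Z\neq0$ if and only if the graph has a valid orientation.
\end{claim}
By Claim~\ref{cl:own}, $Z$ is the signed number of ways to choose a permutation in
each gate so that every bin meets its demand. This means that the columns taken by
its rows, together with the terms $-t$ in its rows, sum to $\Theta_i$.

Consider a main bin of class $j$. A nonzero column coming from a higher class
exceeds its demand. Columns coming from lower classes total less than $U_j$, which
divides the demand and all the other columns. So neither kind is taken. In the
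first gate of $e$, therefore, bin $i$ takes $u_et$ and bin $i'$ takes $u'_et'$,
with $u_e,u'_e\in\{0,1\}$. They take different columns, so $u_e+u'_e\geq1$.
Comparing digits in base $8$, the edges for which a vertex takes a nonzero column
have total weight equal to its target. Since $\sum_v\tau_v=\sum_e\omega_e$, we get
$u_e+u'_e=1$ for every $e$. So the main bins meet their demands exactly when the
first gates describe a valid orientation. In that case each first gate uses a
transposition.

In the second gate of $e$, let bin $\bar\imath$ take $z_et$, with
$z_e\in\{0,1\}$. This gate has sign $(-1)^{z_e}$. From the two gates together, bin
$\bar\imath'$ receives $u_et'+(1-u_e-z_e)t$. The choice $z_e=1-u_e$ meets all
mirror demands, so every valid orientation gives at least one term of $Z$.

It remains to see that all terms have the same sign. In a mirror bin of class $j$,
the contributions $(1-u_e-z_e)t$ from lower classes have a sum of absolute value
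less than $U_j$. This sum must therefore vanish. The digit of a vertex $v$ then
gives
$$\sum_{e:\ v\text{ lower}}\omega_ez_e+\sum_{e:\ v\text{ higher}}\omega_eu_e
=\omega(v)-\tau_v.$$
Summing over $v$ yields $\sum_e\omega_e(z_e+u_e)=\sum_e\omega_e$. The weights are
odd, so the sign of the term depends only on the parity of $\sum_eu_e$. Two valid
orientations differ on a set of edges that has even weight, and hence even degree,
at every vertex. In a bipartite graph such a set has an even number of edges. So
the parity of $\sum_eu_e$ is constant, and the claim is proved.

\begin{claim}
$Z$ can be computed in time $2^{O(n(\log s_*)/s_*)}(n+\size(\Lambda))^{O(1)}$,
with absolute constants in the exponents, using queries with
$\lambda\subseteq\Lambda$.
\end{claim}
Let $F(\beta)=[x^\beta]\Delta_dg$. If $\beta\leq R+\delta$ coordinatewise, then
$F(\beta)$ is $0$ or $\pm c^\nu_{\lambda\alpha}$, where $\lambda+\delta$ is the
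decreasing rearrangement of $\beta$. Since $R_i\leq\Lambda_i$, we have
$\lambda\subseteq\Lambda$. We shall express $Z$ in terms of few such values. Let
$d_j$ be the number of bins of class $j$, and put
$$\Xi=2^d\prod_j\binom{33s_jm}{d_j}.$$
We have $d_j\leq m/(11s_j)$, and each power of $2$ occurs at most twice among the
$s_j$. Hence
$$\log\Xi=O\Big(\sum_j\frac{m\log s_j}{s_j}\Big)=O\Big(\frac{n\log s_*}{s_*}\Big).$$

The polynomial $D$ is symmetric within each class, and has degree at most
$22s_jm$ in each variable of class $j$. So it is a polynomial in the elementary
symmetric polynomials of the classes, of total degree at most $22s_jm$ in those of
class $j$. There are at most $\Xi$ monomials within these bounds. Up to sign, $D$
is a product of powers of the discriminants and pairwise resultants of the
polynomials $\prod_{i\text{ in class }j}(z-x_i)$. These are determinants in the
elementary symmetric polynomials. Berkowitz's algorithm, with monomials beyond the
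degree bounds discarded, thus expands $D$ in time $(m\Xi)^{O(1)}$.

Treat each monomial of this expansion separately, removing its factors one at a
time. If $E$ is the elementary symmetric polynomial of degree $a$ of a class, and
$P$ is symmetric within each class, then
$$[x^\beta]\,EP\Delta_dg=\sum_S[x^{\beta-\mathbf 1_S}]\,P\Delta_dg,$$
where $S$ runs over the at most $2^d$ subsets of that class with $a$ elements. The
polynomial $P\Delta_dg$ is alternating within each class. So we may discard
exponent vectors with a repeated entry in a class, and sort the others decreasingly
within each class at the cost of a sign.

We start from $\beta=R+\delta$, which decreases within each class, so all vectors
obtained are at most $R+\delta$. The initial entries in class $j$ lie among $2m$
consecutive integers, and at most $22s_jm$ factors of this class are removed. All
its entries therefore lie in a fixed set of $33s_jm$ integers. So at most $\Xi$
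sorted vectors occur. Combining equal vectors after each step, we obtain $Z$ as an
integer combination of the $F(\beta)$ in time $(m\Xi)^{O(1)}$. This proves the
claim.

The lemma follows on taking $s_*$ large enough.
\end{pf}

\begin{theorem}\label{th:all}
The number $c^\nu_{\lambda\alpha}$ can be computed in time
$(N(\lambda)\,\size(\lambda,\alpha,\nu))^{O(1)}$. Under ETH there is a constant
$\gamma>0$ such that, for every $N$-regular sequence $\Lambda(n)$ of shapes with any
number of rows, no algorithm computes $c^\nu_{\lambda\alpha}$ for all $n$ and all
$\lambda\subseteq\Lambda(n)$ in time
$N(\Lambda(n))^\gamma\,\size(\lambda,\alpha,\nu)^{O(1)}$.
\end{theorem}
\begin{pf}
The upper bound is Proposition~\ref{prop:c}. Take $C$ from Lemma~\ref{lem:all} with
$\epsilon=\gamma_0/4$, and let $\gamma=\gamma_0/(8C)$. For large $n$, that lemma
applies to a formula with $n$ clauses and the shape $\Lambda(2Cn)$. An algorithm as
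in the statement would answer each query in time $2^{\gamma_0n/4+o(n)}$.
Satisfiability would then be decided in time $2^{\gamma_0n/2+o(n)}$, contrary to
ETH.
\end{pf}

The squares of side $\lceil n/2\rceil$ form an $N$-regular sequence, and for them
all parts in the queries are polynomial in $n$. Hence ETH excludes time
$2^{o(\sqrt{|\lambda|})}$ times a polynomial in the input length, even for unary
input. The usual bound on the number of partitions gives
$N(\lambda)\leq2^{O(\sqrt{|\lambda|})}$ for every $\lambda$, so
Proposition~\ref{prop:c} matches this.

\section{Conclusion}

For shapes with a bounded number of rows, we have found the exact exponents of both
problems under SETH, on every regular sequence of shapes. For
Littlewood-Richardson coefficients and any number of rows, we have found the exponent
up to a constant factor under ETH, inside every regular sequence of bounding shapes.
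Two questions about unbounded numbers of rows are not answered here. One is whether
Theorem~\ref{th:all} holds with $\lambda=\Lambda(n)$ in place of
$\lambda\subseteq\Lambda(n)$. The other is to find its analogue for Kostka numbers.
Theorems~\ref{th:k} and~\ref{th:c} show that, under SETH, the exact exponents of the
two problems differ already for three rows.

\begin{thebibliography}{99}

\bibitem{abhs} A. Abboud, K. Bringmann, D. Hermelin and D. Shabtay, SETH-based lower
bounds for Subset Sum and Bicriteria Path, {\it ACM Trans. Algorithms} 18 (2022).

\bibitem{bv} W. Baldoni and M. Vergne, Kostant partitions functions and flow
polytopes, {\it Transform. Groups} 13 (2008), 447--469.

\bibitem{berk} S. J. Berkowitz, On computing the determinant in small parallel time
using a small number of processors, {\it Inform. Process. Lett.} 18 (1984), 147--150.

\bibitem{bdw} K. Bringmann, A. D\"urr and K. W\k{e}grzycki, Tight (S)ETH-based lower
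bounds for pseudopolynomial algorithms for bin packing and multi-machine scheduling,
arXiv:2603.12999 (2026).

\bibitem{dkm} M. Dyer, R. Kannan and J. Mount, Sampling contingency tables,
{\it Random Structures Algorithms} 10 (1997), 487--506.

\bibitem{ip} R. Impagliazzo and R. Paturi, On the complexity of $k$-SAT,
{\it J. Comput. System Sci.} 62 (2001), 367--375.

\bibitem{ipz} R. Impagliazzo, R. Paturi and F. Zane, Which problems have strongly
exponential complexity?, {\it J. Comput. System Sci.} 63 (2001), 512--530.

\bibitem{lm} C. Liu and B. Meng, A complexity dichotomy for counting matrices with
prescribed margins, arXiv:2612.34544 (2026).

\bibitem{mac} I. G. Macdonald, {\it Symmetric Functions and Hall Polynomials}, second
edition, Oxford University Press, 1995.

\bibitem{nar} H. Narayanan, On the complexity of computing Kostka numbers and
Littlewood-Richardson coefficients, {\it J. Algebraic Combin.} 24 (2006), 347--354;
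arXiv:math/0501176.

\bibitem{pp} I. Pak and G. Panova, On the complexity of computing Kronecker
coefficients, {\it Comput. Complexity} 26 (2017), 1--36; arXiv:1404.0653.

\bibitem{panova} G. Panova, preprint posted November 26, 2026, as described in
\cite[Section 1.2]{lm}.

\end{thebibliography}

\end{document}
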